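\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\makeset}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\renewcommand{\epsilon}{\varepsilon}

\title{On representing hyper-arithmetical sets by equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Je\.z and Okhotin proved that the unique solutions of equations
over sets of integers, with union, elementwise addition
and ultimately periodic constants,
yield exactly the hyper-arithmetical sets,
and that the same holds over sets of natural numbers
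with union, addition, subtraction and singleton constants.
A short, self-contained proof of both statements is given.
Complementation is shown to be expressible in both models.
Once tuples of numbers are written as sums of powers of two,
each first-order formula turns into a single expression,
and one further expression decodes the result.
The proof uses neither the representation of recursive sets by equations,
on which the original argument rests,
nor the Suslin--Kleene theorem.

\medskip\noindent
\emph{Keywords:} language equations, sumsets, implicit definability,
hyper-arithmetical sets.
\end{abstract}

\section{Introduction}

In a language equation, the unknowns stand for formal languages;
Kunc~\cite{Kunc} surveys the area.
If the alphabet has one letter,
a language is a set of natural numbers,
concatenation becomes the addition
$S+T=\makeset{m+n}{m \in S,\ n \in T}$,
and quotient becomes the subtraction
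$S \dotminus T=\makeset{m-n}{m \in S,\ n \in T,\ m \geqslant n}$.
Even in this case the equations are very expressive.
Je\.z and Okhotin~\cite{JO2008} showed that,
with union, addition and singleton constants,
their unique solutions give precisely the recursive sets.
Later they proved~\cite{JO2010,JO2012} that
allowing subtraction, or passing to sets of integers
with ultimately periodic constants,
enlarges this family to all \emph{hyper-arithmetical} sets.
The theorem has since been carried over, under suitable encodings,
to systems of two equations by Lehtinen~\cite{Lehtinen}
and to systems with addition only by Je\.z and Okhotin~\cite{JO2010,JO2016}.

The proof in~\cite{JO2010} has three layers.
The first is the theorem on recursive sets,
which takes a separate paper~\cite{JO2008}
and supplies the constants.
The second is a collection of expressions and subsystems
that act on base-7 notation:
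they remove and append digits and evaluate the two quantifiers.
The third invokes the Suslin--Kleene theorem
to build the target set by effective unions and intersections,
packs the resulting infinite tree of sets into one system,
and verifies that system by well-founded induction.

This paper proves the same theorem, for both models and with no encoding
of the represented set, without any of these layers.
The idea is to make the equations speak first-order logic,
so that all reasoning about computation can be done with formulae.
Section~\ref{section_operations} observes that both models can express
complementation, and hence all Boolean operations.
Section~\ref{section_powers} represents the powers of two
and gives an expression that recovers a set from the corresponding powers.
In Section~\ref{section_first_order},
a tuple $(n_0, \ldots, n_{k-1})$ is stored as the number $\sum_i 2^{kn_i+i}$.
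Then a quantifier amounts to subtracting and adding a constant,
and two coordinates are compared by looking at the leading binary digit.
Finally, Section~\ref{section_HA} defines any hyper-arithmetical set
by a first-order sentence with unknown relations.
Only two textbook facts of recursion theory are used,
and they are stated in Proposition~\ref{textbook_proposition}.

Several ingredients come from earlier work.
The equations in Lemma~\ref{powers_lemma} are a variant of an example
of Leiss~\cite{Leiss}, who used addition and complementation
to sort numbers by the length of their binary notation.
Editing digits by adding or subtracting a sparse set,
and then discarding the unwanted results by an intersection,
is the method of Je\.z~\cite{Jez} and of Je\.z and Okhotin~\cite{JO2008,JO2010}.
The treatment of formulae as expressions over sets of $k$-tuples,
including the normalization of atomic formulae,
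is that of cylindric algebras~\cite{HMT}.
The implicit definability of hyper-arithmetical sets
with the help of auxiliary relations is classical:
see Rogers~\cite[Ch.~16]{Rogers} and Robinson~\cite{Robinson},
and Simpson~\cite{Simpson} for more on implicit definitions.
It is reproved here by the familiar game on two trees,
as in the arguments of Blackwell~\cite{Blackwell}
and Moschovakis~\cite{Moschovakis}.
The contribution of this paper is the direct passage
from such definitions to equations.

\section{Equations and the operations they can express}
\label{section_operations}

A \emph{system} consists of finitely many equations
$\varphi(X_1, \ldots, X_m)=\psi(X_1, \ldots, X_m)$.
Two kinds of systems are studied.
\begin{itemize}
\item	In a \emph{$\Z$-system}, the unknowns are subsets of $\Z$,
	the operations are union and addition,
	and each constant $C$ is \emph{ultimately periodic}:
	for some $p \geqslant 1$, the equivalence
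	$n \in C \Leftrightarrow n+p \in C$
	holds for all but finitely many $n \in \Z$.
\item	In an \emph{$\N$-system}, the unknowns are subsets of $\N=\{0,1,\ldots\}$,
	the operations are union, addition and $\dotminus$,
	and the constants are singletons.
\end{itemize}
An inclusion $\varphi \subseteq \psi$ abbreviates $\varphi \cup \psi=\psi$,
and $-S$ denotes $\makeset{-n}{n \in S}$.
A system \emph{represents} a set
if it has exactly one solution and the set is a component of that solution.

A set $S \subseteq \N$ is \emph{hyper-arithmetical}
if it is in $\Delta^1_1$,
that is, if both $S$ and $\N \setminus S$ are in $\Sigma^1_1$.
A set $S \subseteq \Z$ is hyper-arithmetical
if $S \cap \N$ and $(-S) \cap \N$ are.
The easy half of the theorem is proved as in~\cite{JO2010}.

\begin{lemma}[Upper bound]\label{upper_bound_lemma}
Every set represented by a $\Z$-system or an $\N$-system is hyper-arithmetical.
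\end{lemma}
\begin{proof}
Being a solution is an arithmetical property of $(X_1, \ldots, X_m)$.
Let $S$ be the $j$-th component of the only solution.
Then $n \in S$ if and only if some solution has $n \in X_j$,
and $n \notin S$ if and only if some solution has $n \notin X_j$.
Both conditions are $\Sigma^1_1$.
\end{proof}

The converse begins with a simple observation:
two sets are disjoint exactly when their difference omits zero.
This gives complementation over $\N$ at once.
Over $\Z$ there is no subtraction,
but the complement and the negation of a set can be specified together.

\begin{lemma}[Complement and negation]\label{complement_lemma}
\leavevmode
\begin{enumerate}
\item	For every $X \subseteq \N$, the only set $Y \subseteq \N$ with
	\begin{equation*}
		X \cup Y=\N, \qquad X \dotminus Y \subseteq \N+\{1\}
	\end{equation*}
	is $Y=\N \setminus X$.
\item	For every $X \subseteq \Z$, the only sets $Y, X', Y' \subseteq \Z$ with
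	\begin{equation*}
		X \cup Y=\Z, \qquad X' \cup Y'=\Z, \qquad
		(X+Y') \cup (X'+Y) \subseteq \Z \setminus \{0\}
	\end{equation*}
	are $Y=\Z \setminus X$, $X'=-X$ and $Y'=-Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part, the inclusion says that $X \cap Y=\varnothing$.
In the second part, the stated sets satisfy the conditions.
Conversely, the conditions
$0 \notin X+Y'$, $X' \cup Y'=\Z$, $0 \notin X'+Y$ and $X \cup Y=\Z$
give, in this order,
\begin{equation*}
	X \subseteq \Z \setminus (-Y') \subseteq -X' \subseteq \Z \setminus Y \subseteq X.
\end{equation*}
So all these sets are equal.
\end{proof}

Both models can now be handled by one construction.
An \emph{extended system} is defined like an $\N$-system,
except that intersection and set difference $\setminus$ are allowed as well.

\begin{lemma}[Eliminating the extra operations]\label{extended_lemma}
A set represented by an extended system
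is also represented by an $\N$-system and by a $\Z$-system.
\end{lemma}
\begin{proof}
To get an $\N$-system, express $\cap$ and $\setminus$
through union and complement in $\N$.
Replace each complemented subexpression, innermost first, by a new variable,
and add the conditions of Lemma~\ref{complement_lemma}(1) for it.
In place of the constant $\N$, use a variable $V$
with the equation $V=\{0\} \cup (V+\{1\})$, whose only solution is $\N$.

To get a $\Z$-system, add the inclusion $X \subseteq \N$ for every variable $X$,
rewrite each $\varphi \dotminus \psi$ as $(\varphi+(-\psi)) \cap \N$,
and express $\cap$ and $\setminus$ through union and complement in $\Z$.
Then remove complements and negations in the same way,
using Lemma~\ref{complement_lemma}(2).
The new constants $\N$, $\Z$ and $\Z \setminus \{0\}$ are ultimately periodic.

In both cases, each solution of the given system
extends to exactly one solution of the new system,
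and no other solutions arise.
\end{proof}

A set represented by an extended system may be used as a constant
in another extended system:
it suffices to adjoin its equations, written in separate variables.

\section{Representing powers of two}\label{section_powers}

Fix a number $k \geqslant 3$, and let $d_a=2^a+\lfloor a/k \rfloor$ for $a \in \N$.
Note that $2^a \leqslant d_a < 2^{a+1}$.
The construction needs the following constants, for $0 \leqslant i < k$:
\begin{align*}
	L_i &= \makeset{x}{2^a \leqslant x < 2^{a+1}
		\text{ for some } a \equiv i \ (\mathrm{mod}\ k)}, \\
	P_i &= \makeset{2^a}{a \equiv i \ (\mathrm{mod}\ k)}, \\
	D_i &= \makeset{d_a}{a \equiv i \ (\mathrm{mod}\ k)}.
\end{align*}
The subscripts of these sets, and of the variables representing them,
are taken modulo $k$.
The sets $L_i$ partition the positive integers
by the position of the leading binary digit.

The two systems below have the property that
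whether a number $x$ belongs to a right-hand side
depends only on those elements of the unknowns that are less than $x$.
Such a system has \emph{at most one solution},
because there can be no least number on which two solutions differ.

\begin{lemma}[Binary lengths and powers of two]\label{powers_lemma}
Let $T_i$ abbreviate $Y_i+Y_i+\{0,1\}$.
The system
\begin{equation*}
	Y_0=\{1\} \cup (T_{k-1} \setminus T_{k-2}), \qquad
	Y_i=T_{i-1} \setminus T_{i-2} \quad (0<i<k),
\end{equation*}
together with the equations $Y_i=Y_i \setminus \{0\}$ for all $i$,
has the unique solution $Y_i=L_i$.
Moreover, $P_i=L_i \setminus (L_i+\{1\})$.
\end{lemma}
\begin{proof}
The unknowns contain only positive numbers,
so each element of $T_i$ exceeds both of its summands from $Y_i$.
Hence there is at most one solution.

Substitute $Y_i=L_i$.
Every $x \geqslant 2$ in $L_{i+1}$ equals $y+y+c$,
with $y=\lfloor x/2 \rfloor \in L_i$ and $c \in \{0,1\}$.
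On the other hand, if $y \geqslant y'$ are in $L_i$
and $2^a \leqslant y < 2^{a+1}$,
then $2^a < y+y'+c < 2^{a+2}$.
Therefore,
\begin{equation*}
	L_{i+1} \setminus \{1\} \;\subseteq\; T_i
	\;\subseteq\; (L_i \cup L_{i+1}) \setminus \{1\}.
\end{equation*}
Thus $T_{i-2}$ contains $L_{i-1} \setminus \{1\}$
and, since $k \geqslant 3$, is disjoint from $L_i$.
It follows that $T_{i-1} \setminus T_{i-2}=L_i \setminus \{1\}$.
As $1 \in L_0$, the equations hold.
Finally, $L_i \setminus (L_i+\{1\})$ consists of the left ends
of the intervals that make up $L_i$.
\end{proof}

\begin{lemma}[Powers with an offset]\label{offset_lemma}
The system
\begin{equation*}
	Z_0=\{1\} \cup \big((Z_{k-1}+P_{k-1}+\{1\}) \cap L_0\big), \qquad
	Z_i=(Z_{i-1}+P_{i-1}) \cap L_i \quad (0<i<k)
\end{equation*}
has the unique solution $Z_i=D_i$.
\end{lemma}
\begin{proof}
The elements of $P_i$ are positive, so there is at most one solution.
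Let $c=1$ if $i=k-1$, and $c=0$ otherwise.
Consider a sum $x=d_a+2^b+c$ with $a \equiv b \equiv i \pmod k$.
If $a=b$, then $x=d_{a+1} \in L_{i+1}$.
If $a \neq b$, then $h=\max(a,b)$ is at least $3$,
the smaller of $2^a$ and $2^b$ is at most $2^{h-3}$,
and $\lfloor a/k \rfloor+c \leqslant h+1 \leqslant 2^{h-1}$.
So $2^h \leqslant x < 2^{h+1}$, and $x$ is in $L_i$ rather than in $L_{i+1}$.
Consequently, $(D_i+P_i+\{c\}) \cap L_{i+1}=D_{i+1} \setminus \{d_0\}$.
As $d_0=1$, the equations hold.
\end{proof}

The purpose of the sets $D_i$ is to take logarithms:
subtracting $2^{kn+i}$ from $d_{kn+i}$ leaves $n$.
Subtracting a smaller power produces an unwanted number,
but the unwanted numbers for $i=0$ are different from those for $i=1$.

\begin{lemma}[Decoding]\label{decoding_lemma}
For every $S \subseteq \N$, the value of the expression
\begin{equation*}
	\mathit{Log}(X)=(D_0 \dotminus X) \cap
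	\big(D_1 \dotminus ((X+X) \cap P_1)\big)
\end{equation*}
on $X=\makeset{2^{kn}}{n \in S}$ is $S$.
\end{lemma}
\begin{proof}
Let $S_i=\makeset{2^{kn+i}}{n \in S}$.
Then $X=S_0$.
Also $(X+X) \cap P_1=S_1$,
because a sum of two distinct powers of two is not a power of two.
So the value is $(D_0 \dotminus S_0) \cap (D_1 \dotminus S_1)$,
and both of these differences contain $S$.

Let $x=d_a-2^b \in D_i \dotminus S_i$,
where $a \equiv b \equiv i \pmod k$ and $2^b \in S_i$.
Since $x \geqslant 0$, one has $b \leqslant a$.
If $b=a$, then $x=\lfloor b/k \rfloor \in S$.
If $b<a$, then $b<a-1$, and hence
\begin{equation*}
	d_{a-1} \leqslant d_a-2^{a-1} < x < d_a.
\end{equation*}
The intervals $(d_{a-1},d_a)$ are pairwise disjoint.
A number outside $S$ belonging to both differences
would lie in one such interval with $a \equiv 0$
and in another with $a \equiv 1 \pmod k$, which is impossible.
\end{proof}

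\section{Representing first-order definitions}\label{section_first_order}

Consider a first-order sentence $\Phi$
whose only non-logical symbols are $\leqslant$
and relation symbols $R_1, \ldots, R_m$ of arities $r_1, \ldots, r_m \geqslant 1$.
Its variables range over $\N$, and $\leqslant$ is the usual order.
A \emph{model} of $\Phi$ is a tuple of relations $R_1, \ldots, R_m$ on $\N$
that makes it true.
Call a set $S \subseteq \N$ \emph{implicitly definable}
if some such sentence has exactly one model, and in this model $R_1=S$.

\begin{lemma}[Normal form]\label{normal_form_lemma}
For every such sentence there are a number $k \geqslant 3$
and a sentence with the same models
that uses only the variables $x_0, \ldots, x_{k-1}$
and is built by $\lnot$, $\lor$ and $\exists$ from the atomic formulae
$R_j(x_0, \ldots, x_{r_j-1})$ and $x_i \leqslant x_{k-1}$, where $i<k-1$.
\end{lemma}
\begin{proof}
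Rename the variables so that no $x_i$ with $i<\max_j r_j$ occurs.
Replace each atomic formula $R_j(y_0, \ldots, y_{r-1})$ by
\begin{equation*}
	\exists x_0 \ldots \exists x_{r-1}\,
	\big(x_0=y_0 \land \ldots \land x_{r-1}=y_{r-1}
	\land R_j(x_0, \ldots, x_{r-1})\big),
\end{equation*}
and write every equality as two inequalities.
Choose $k \geqslant 3$, $k > \max_j r_j$,
so that all variables are among $x_0, \ldots, x_{k-2}$,
and replace each $x \leqslant y$ by
$\forall x_{k-1}\,(y \leqslant x_{k-1} \to x \leqslant x_{k-1})$.
Then express the remaining connectives and $\forall$
through $\lnot$, $\lor$ and $\exists$.
\end{proof}

Take the constants of Section~\ref{section_powers} for this $k$.
For $r \leqslant k$, define the \emph{code} of a tuple $(n_0, \ldots, n_{r-1})$
to be $\sum_{i<r} 2^{kn_i+i}$.
The exponents are distinct modulo $k$,
so the tuple can be read off the binary notation of its code.
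Thus the $r$-ary relations $R$ correspond one-to-one
to the subsets $\widehat{R}$ of $P_0+\ldots+P_{r-1}$,
where $\widehat{R}$ is the set of codes of the tuples in $R$.

Let $U=P_0+\ldots+P_{k-1}$.
Denote by $U_i$ the same sum without the term $P_i$,
and by $U_{i,j}$ the sum without $P_i$ and $P_j$.
Each formula $\psi$ of the form given in Lemma~\ref{normal_form_lemma}
is translated into an expression $[\psi]$ in the unknowns $X_1, \ldots, X_m$:
\begin{align*}
	[R_j(x_0, \ldots, x_{r_j-1})] &= X_j+P_{r_j}+\ldots+P_{k-1}, \\
	[x_i \leqslant x_{k-1}] &= \big((P_i+P_{k-1}) \cap L_{k-1}\big)+U_{i,k-1}, \\
	[\lnot \psi] &= U \setminus [\psi], \\
	[\psi \lor \chi] &= [\psi] \cup [\chi], \\
	[\exists x_i\, \psi] &= \big(([\psi] \dotminus P_i) \cap U_i\big)+P_i.
\end{align*}

\begin{lemma}[Translating formulae]\label{translation_lemma}
If $X_j=\widehat{R_j}$ for all $j$,
then the value of $[\psi]$ is the set of codes
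of all tuples $(n_0, \ldots, n_{k-1})$
for which $\psi$ is true under the assignment $x_i=n_i$.
\end{lemma}
\begin{proof}
Induction on $\psi$.
Adding $P_i$ to a code that lacks the $i$-th coordinate
supplies this coordinate in all possible ways.
This settles the case of $R_j$.
The cases of $\lnot$ and $\lor$ are immediate.

For the order, let $i<k-1$.
The number $2^{kn+i}+2^{kn'+k-1}$ is in $L_{k-1}$
if and only if its second term is the larger one,
which happens exactly when $n \leqslant n'$.
Adding $U_{i,k-1}$ supplies the remaining coordinates.

For the quantifier, a number $u \in U_i$ specifies all coordinates but the $i$-th.
It belongs to $[\psi] \dotminus P_i$
if and only if $u+2^{kn+i} \in [\psi]$ for some $n$,
that is, if and only if some value of $x_i$
completes these coordinates to a tuple satisfying $\psi$.
Adding $P_i$ then makes the $i$-th coordinate arbitrary.
\end{proof}

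\begin{theorem}\label{implicit_theorem}
Every implicitly definable set $S \subseteq \N$
is represented by an $\N$-system and by a $\Z$-system.
\end{theorem}
\begin{proof}
Let $\Phi$ be a sentence defining $S$, in the form of Lemma~\ref{normal_form_lemma}.
Consider the extended system
\begin{equation*}
	X_j \subseteq P_0+\ldots+P_{r_j-1} \quad (1 \leqslant j \leqslant m),
	\qquad [\Phi]=U,
	\qquad X=\mathit{Log}(X_1),
\end{equation*}
with the constants supplied by Lemmata~\ref{powers_lemma} and~\ref{offset_lemma}.
The inclusions say that $X_j=\widehat{R_j}$ for some relations $R_j$.
By Lemma~\ref{translation_lemma},
the equation $[\Phi]=U$ then says that these relations form a model of $\Phi$.
So there is exactly one solution,
and it has $X_1=\makeset{2^{kn}}{n \in S}$.
By Lemma~\ref{decoding_lemma}, it has $X=S$.
It remains to apply Lemma~\ref{extended_lemma}.
\end{proof}

\section{Representing hyper-arithmetical sets}\label{section_HA}

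No more equations over sets are needed:
what remains is to write down a sentence.
Identify finite sequences of natural numbers with natural numbers,
so that the empty sequence $\epsilon$ is $0$,
and the sequence $ua$, obtained by appending $a$ to $u$, is $2^a(2u+1)$.
A \emph{tree} is a set of finite sequences closed under taking prefixes,
and a \emph{path} of a tree is an infinite sequence
all of whose finite prefixes are in the tree.

\begin{proposition}[G\"odel; Kleene; see Rogers~{\cite[Ch.~14 and \S 16.1]{Rogers}}]
\label{textbook_proposition}
\leavevmode
\begin{enumerate}
\item	Every recursive relation is first-order definable in $(\N,+,\times)$.
\item	For every set $S \subseteq \N$ in $\Sigma^1_1$
	there is a recursive relation $F(n,u)$ such that
	each set $F_n=\makeset{u}{F(n,u)}$ is a tree,
	and $n \in S$ if and only if $F_n$ has a path.
\end{enumerate}
\end{proposition}

Let $S \subseteq \N$ be hyper-arithmetical,
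and let $F$ and $G$ be such relations for $S$ and for $\N \setminus S$.
For every $n$, \emph{exactly one} of the trees $F_n$ and $G_n$ has a path.
Imagine two players who take turns extending a node of $F_n$ and a node of $G_n$,
until one of them cannot move and loses.
The next lemma describes the positions won by the first player.

\begin{lemma}[Comparing two trees]\label{game_lemma}
Exactly one relation $W \subseteq \N^3$ satisfies
\begin{equation}\label{eq_game}
	W(n,u,v) \leftrightarrow
	\exists a\, \big[F(n,ua) \land
	\forall b\, \big(G(n,vb) \to W(n,ua,vb)\big)\big]
\end{equation}
for all $n,u,v$.
For this relation, $S=\makeset{n}{W(n,\epsilon,\epsilon)}$.
\end{lemma}
\begin{proof}
The right-hand side is monotone in $W$, so it has a fixed point.
Suppose that $W$ and $W'$ both satisfy \eqref{eq_game},
and that $W(n,u,v)$ holds while $W'(n,u,v)$ fails.
Let $a$ be a witness for $W(n,u,v)$, so that $ua \in F_n$.
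It is not a witness for $W'(n,u,v)$,
and hence there is $b$ with $vb \in G_n$ for which $W'(n,ua,vb)$ fails.
But $W(n,ua,vb)$ holds, by the choice of $a$.
Repeating this step forever gives paths in both $F_n$ and $G_n$,
a contradiction.
So $W$ is unique.

Let $n \in S$, and let $a_1 a_2 \ldots$ be a path of $F_n$.
If $W(n,\epsilon,\epsilon)$ failed,
then \eqref{eq_game} would successively give $b_1, b_2, \ldots$
with $b_1 \ldots b_t \in G_n$ and $\lnot W(n, a_1 \ldots a_t, b_1 \ldots b_t)$.
This would be a path of $G_n$.

Let $n \notin S$, and let $b_1 b_2 \ldots$ be a path of $G_n$.
If $W(n,\epsilon,\epsilon)$ held,
then \eqref{eq_game} would successively give $a_1, a_2, \ldots$
with $a_1 \ldots a_t \in F_n$ and $W(n, a_1 \ldots a_t, b_1 \ldots b_t)$.
This would be a path of $F_n$.
\end{proof}

\begin{lemma}[The defining sentence]\label{sentence_lemma}
Every hyper-arithmetical set $S \subseteq \N$ is implicitly definable.
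\end{lemma}
\begin{proof}
The relations $y=0$ and $y=y'+1$ are first-order definable from $\leqslant$.
By induction on $y$, the only relations that satisfy
\begin{align*}
	\Add(x,y,z) &\leftrightarrow (y=0 \land z=x) \lor
	\exists y' \exists z'\, \big(y=y'+1 \land z=z'+1 \land \Add(x,y',z')\big), \\
	\Mul(x,y,z) &\leftrightarrow (y=0 \land z=0) \lor
	\exists y' \exists z'\, \big(y=y'+1 \land \Mul(x,y',z') \land \Add(z',x,z)\big)
\end{align*}
for all $x,y,z$ are the graphs of addition and multiplication.
By Proposition~\ref{textbook_proposition}(1),
the relations $F$ and $G$ and the graph of $(u,a) \mapsto ua$
are first-order definable from $\Add$ and $\Mul$.
So \eqref{eq_game} can be written with the symbols $\Add$, $\Mul$ and $W$.
Let $\Phi$ be the universal closure of the conjunction of these three equivalences
and of $R_1(n) \leftrightarrow W(n,\epsilon,\epsilon)$.
By Lemma~\ref{game_lemma},
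it has exactly one model $(R_1,\Add,\Mul,W)$, and there $R_1=S$.
\end{proof}

The theorem of Je\.z and Okhotin~\cite[Thm.~2]{JO2010} now follows,
together with its converse.

\begin{theorem}\label{HA_theorem}
A set $B \subseteq \Z$ is a component of the unique solution
of a system over sets of integers
with union, addition and ultimately periodic constants
if and only if it is hyper-arithmetical.
A set $B \subseteq \N$ is a component of the unique solution
of a system over sets of natural numbers
with union, addition, subtraction and singleton constants
if and only if it is hyper-arithmetical.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{upper_bound_lemma}.
A hyper-arithmetical set $B \subseteq \N$
is represented by systems of both kinds,
by Lemma~\ref{sentence_lemma} and Theorem~\ref{implicit_theorem}.
For a hyper-arithmetical set $B \subseteq \Z$,
take two $\Z$-systems with no common variables
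that represent $X^+=B \cap \N$ and $X^-=(-B) \cap \N$.
Add the equation $X=X^+ \cup (-X^-)$,
with the negation expressed by Lemma~\ref{complement_lemma}(2).
The resulting $\Z$-system has exactly one solution, and in it $X=B$.
\end{proof}

\end{document}
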